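\documentclass[a4paper,12pt]{article}

\usepackage[T1]{fontenc}
\usepackage{fullpage}
\usepackage{amssymb,amsmath,amsthm}
\usepackage{hyperref}

\newcommand{\R}{\mathbb{R}}
\newcommand{\ZZ}{\mathcal{Z}}
\newcommand{\im}{\operatorname{im}}
\newcommand{\tg}{\tilde{g}}
\newcommand{\zorn}[4]{\begin{pmatrix}#1&#2\\#3&#4\end{pmatrix}}
\renewcommand{\phi}{\varphi}

\newtheorem{thm}{Theorem}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemm}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem*{defn}{Definition}
\newtheorem*{remq}{Remark}

\begin{document}

\title{Short proofs of Darboux's twelve surfaces theorem\\ and of differential triality}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give short, self-contained proofs of Darboux's theorem on the twelve surfaces attached to an infinitesimal bending, and of S\'evennec's differential triality for totally isotropic surfaces in the quadric of signature $(4,4)$, which implies a projective form of that theorem. The first comes down to expanding one double cross product. The second follows from the identity $(uv)u=u(vu)=N(u)v$ and the equality of mixed partial derivatives.
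\end{abstract}

\section{Introduction}

The twelve surfaces go back to Darboux's \emph{Le\c{c}ons} \cite[ch.~III]{Darboux}; later accounts include \cite{Sabitov}, \cite[\S4.5]{Dinca} and \cite[\S5]{Izmestiev}. We use the notation of S\'evennec \cite{Sevennec}. Throughout, $S$ is a surface and all maps are smooth.

An infinitesimal bending of an immersion $f:S\to\R^3$ is a solution $g:S\to\R^3$ of $df\cdot dg=0$. It has a rotation field $h$, characterized by
\begin{equation}\label{eq:triplet}
dg=h\times df .
\end{equation}
Three maps satisfying \eqref{eq:triplet}, immersions or not, form a \emph{Darboux triplet}. Two operations produce new triplets:
$$
\begin{array}{ll}
A(f,g,h)=(h,\tg,f), &\text{where } \tg=g-h\times f,\\[2pt]
D(f,g,h)=(g,f,h^*), &\text{where } df=h^*\times dg .
\end{array}
$$
The first is always defined, since $d\tg=f\times dh$. The second is defined when $g$ is an immersion, and on a larger domain described in section~\ref{triplets}.

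\begin{thm}[Darboux]\label{th:darboux}
One has $(DA)^6T=T$ for every Darboux triplet $T$ for which the left side is defined.
\end{thm}

S\'evennec derived this from a statement about the quadric $Q\subset P(\ZZ)$ of null lines in the split octonions $\ZZ\simeq\R^8$. For a map $\phi:S\to Q$ with local lift $\psi:S\to\ZZ\setminus\{0\}$, put $V=\R\psi+\im d\psi$. The map is \emph{totally isotropic} if the norm vanishes on $V$ at each point. It is an immersion if $\dim V=3$ at each point.

\begin{thm}[differential triality, \cite{Sevennec}]\label{th:triality}
Let $\phi:S\to Q$ be a totally isotropic immersion. There are unique maps $\phi_\pm:S\to Q$, the \emph{Gauss maps} of $\phi$, whose local lifts satisfy $\psi_+V=0=V\psi_-$. They are totally isotropic and, whatever their ranks,
$$\psi_-\psi_+=0,\qquad \psi_-\,d\psi_+=0,\qquad d\psi_-\,\psi_+=0 .$$
\end{thm}

A triplet with $f$ immersed gives such a $\phi$, and $A$, $D$ extend to all totally isotropic immersions. The projective form of Darboux's theorem says that $(DA)^6\phi=\phi$ whenever $\phi_+$ and $\phi_-$ are immersions (Corollary~\ref{cor:darboux}).

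We prove all three statements without quoting any result on triality or octonions. The proof of Theorem~\ref{th:triality} in \cite{Sevennec} (see \cite{Boivin} for a study of that paper) first shows that the second derivatives of $\psi$ lie in $V^\perp$. It then describes $V^\perp$ by octonion identities, builds second fundamental forms and chooses conjugate directions for them. It concludes with a parity rule for intersections of maximal isotropic subspaces and an incidence criterion obtained by density. None of these steps is needed here. We introduce one auxiliary vector $w$, and the three equations follow from two substitutions in a polarized identity.

The statements are Darboux's and S\'evennec's, and so is the framework. The relations between consecutive surfaces in section~\ref{triplets} are classical, and only their arrangement is ours. The use of Zorn matrices, the dictionary of section~\ref{identification} and the formula for $(DA)^3$ come from \cite{Sevennec}. The conjugated product of section~\ref{zorn} is a standard symmetric composition \cite[\S34]{KMRT}, \cite{CKT}, and Lemma~\ref{lem:half} is the usual dimension count for pure spinors \cite{Chevalley}. The new ingredient is the argument of section~\ref{triality}.

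Section~\ref{triplets} proves Theorem~\ref{th:darboux} by vector algebra, independently of the rest. Section~\ref{zorn} sets up the product, section~\ref{triality} proves Theorem~\ref{th:triality}, and section~\ref{identification} deduces the projective form.

\section{Darboux triplets}\label{triplets}

Differentiating \eqref{eq:triplet} in local coordinates gives
$$\partial_1h\times\partial_2f=\partial_2h\times\partial_1f,$$
a relation symmetric in $f$ and $h$. If $\nu$ is orthogonal to $\im df$, taking the cross product with $\nu$ gives $(\nu\cdot\partial_1h)\,\partial_2f=(\nu\cdot\partial_2h)\,\partial_1f$. Where $df$ is injective, $\nu$ is therefore orthogonal to $\im dh$. The same holds with $f$ and $h$ exchanged.

\begin{defn}
A triplet is \emph{regular} if at each point $df$ or $dh$ is injective. The vectors orthogonal to both $\im df$ and $\im dh$ then form a line $\R\nu$, the \emph{normal} of the triplet. If $\nu\cdot h$ never vanishes, let $h^*$ be the normal vector with $h^*\cdot h=-1$, and put $D(f,g,h)=(g,f,h^*)$.
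\end{defn}

This is a triplet, because $h^*\times dg=(h^*\cdot df)h-(h^*\cdot h)df=df$. The definition covers both cases in which $D$ is defined in \cite{Sevennec}. If $g$ is an immersion, then by \eqref{eq:triplet} so is $f$, and $h\notin\im df$. If $h$ is an immersion whose affine tangent planes miss the origin, then $h^*$ is its polar surface. Note that $A$ preserves regularity and the normal.

\begin{proof}[Proof of Theorem~\ref{th:darboux}]
Write $T_k=(DA)^kT=(f_k,g_k,h_k)$, and drop the index $0$. By definition, $h_{k+1}$ is normal to $T_k$ and
$$f_{k+1}=g_k-h_k\times f_k,\qquad g_{k+1}=h_k,\qquad h_{k+1}\cdot f_k=-1 .$$
The nonzero vector $f_k$ is normal to $T_{k+1}$, since
$$df_{k+1}=f_k\times dh_k,\qquad f_k\cdot dh_{k+1}=-h_{k+1}\cdot df_k=0 .$$
Hence $h_{k+2}$ is a multiple of $f_k$. As $h_{k+2}\cdot f_{k+1}=-1$ and $f_k\cdot f_{k+1}=f_k\cdot g_k$, the function $f_k\cdot g_k$ never vanishes, and
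\begin{equation}\label{eq:h2}
h_{k+2}=-f_k/(f_k\cdot g_k)\qquad(0\le k\le4).
\end{equation}
Put $\delta=f\cdot g$. Then $h_2=-f/\delta$, $h_2\cdot f_1=-1$ and $h_2\cdot h_1=1/\delta$, so
$$h_2\times f_2=h_2\times h-h_2\times(h_1\times f_1)=\frac{h\times f}{\delta}+h_1+\frac{f_1}{\delta}=h_1+\frac g\delta .$$
Since $f_3=h_1-h_2\times f_2$ and $g_3=h_2$, this says that
\begin{equation}\label{eq:J}
(f_3,g_3)=J(f,g),\qquad\text{where}\quad J(f,g)=-\frac{(g,f)}{f\cdot g}.
\end{equation}
The map $J$ is an involution, so applying \eqref{eq:J} to $T_3$ gives $(f_6,g_6)=(f,g)$. Applying it to $T_1$ gives $J(f_4,g_4)=(f_1,g_1)$. By \eqref{eq:h2}, the second components of this last equality read $h_6=g_1=h$.
\end{proof}

\section{Zorn matrices}\label{zorn}

Let $\ZZ$ be the space of matrices
$$u=\zorn sxyt,\qquad s,t\in\R,\quad x,y\in\R^3,$$
with the quadratic form $N(u)=st-x\cdot y$ of signature $(4,4)$. Its polar form is $\langle u,v\rangle=N(u+v)-N(u)-N(v)$, and $Q=\{N=0\}\subset P(\ZZ)$. Three commuting involutions preserve $N$:
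$$\sigma u=\zorn syxt,\qquad \tau u=\zorn t{-y}{-x}s,\qquad \bar u=\sigma\tau u=\zorn t{-x}{-y}s .$$
The only product we use is
\begin{equation}\label{eq:product}
uu'=\zorn{tt'+y\cdot x'}{y\times y'-sx'-t'x}{-x\times x'-s'y-ty'}{ss'+x\cdot y'} .
\end{equation}
It is the conjugate of Zorn's octonion product, as written in \cite{Sevennec}. The two products vanish on the same pairs, so Theorem~\ref{th:triality} has the same meaning for both.

One reads from \eqref{eq:product} that $\tau(uv)=(\tau u)(\tau v)$ and $\sigma(uv)=(\sigma v)(\sigma u)$. Moreover
\begin{equation}\label{eq:basic}
(uv)u=u(vu)=N(u)v .
\end{equation}
Indeed, the two entries in the top row of $(uu')u$ are
\begin{gather*}
t(ss'+x\cdot y')-(x\times x'+s'y+ty')\cdot x=N(u)s',\\
-(x\times x'+ty')\times y-(tt'+y\cdot x')x-t(y\times y'-sx'-t'x)=N(u)x'.
\end{gather*}
Applying $\tau$ gives the bottom row, and applying $\sigma$ gives the other identity. Polarizing \eqref{eq:basic} yields
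\begin{equation}\label{eq:polar}
(uv)w+(wv)u=u(vw)+w(vu)=\langle u,w\rangle v .
\end{equation}

For a subspace $V\subset\ZZ$, define the annihilators $V^\ell=\{a: aV=0\}$ and $V^r=\{c: Vc=0\}$. If $V\ne0$, both are totally isotropic, by \eqref{eq:basic}. By \eqref{eq:polar},
\begin{equation}\label{eq:ann}
v(az)=\langle v,z\rangle a,\qquad (zc)v=\langle v,z\rangle c\qquad(v\in V,\ a\in V^\ell,\ c\in V^r,\ z\in\ZZ).
\end{equation}

\begin{lemm}\label{lem:half}
If $V$ is totally isotropic of dimension $k\le3$, then $\dim V^\ell=\dim V^r=2^{3-k}$.
\end{lemm}

\begin{proof}
For $z\in V^\perp$, \eqref{eq:ann} shows that $V^\ell z\subset V^r$ and $zV^r\subset V^\ell$. As $\dim V^\perp>4$, we can take $N(z)\ne0$. Both multiplications by $z$ are then injective by \eqref{eq:basic}, so $\dim V^\ell=\dim V^r$.

Now write $V=U\oplus\R v$. The map $a\mapsto av$ on $U^\ell$ has kernel $V^\ell$. Its image lies in $V^r$, because $v\in U^\perp$ and $v(av)=0$. The image is all of $V^r$: choose $z\in U^\perp$ with $\langle v,z\rangle=1$; then for $c\in V^r$ we have $zc\in U^\ell$ and $(zc)v=c$. Thus
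\begin{equation}\label{eq:count}
\dim U^\ell=\dim V^\ell+\dim V^r .
\end{equation}
Starting from $8$ for $k=0$, the dimension is halved at each step.
\end{proof}

\section{Differential triality}\label{triality}

\begin{proof}[Proof of Theorem~\ref{th:triality}]
By Lemma~\ref{lem:half}, $V^\ell$ and $V^r$ are null lines at each point. They vary smoothly, being kernels of linear systems of constant rank. This gives the existence and uniqueness of $\phi_\pm$.

Write $a,b,c$ for local lifts $\psi_+,\psi,\psi_-$, and let subscripts $1,2$ denote partial derivatives. Thus $b,b_1,b_2$ is a basis of $V$, and $aV=0=Vc$. Differentiating $ab=0$, $bc=0$ and $ab_i=0$ gives
\begin{equation}\label{eq:leibniz}
a_ib=0,\qquad bc_i=0,\qquad a_1b_2=-ab_{12}=a_2b_1 .
\end{equation}
So $a,a_1,a_2$ lie in $(\R b)^\ell$ and $c,c_1,c_2$ lie in $(\R b)^r$. Hence $\phi_\pm$ are totally isotropic.

Fix a point of $S$. Choose $z$ with $\langle b,z\rangle=1$ and $\langle b_1,z\rangle=\langle b_2,z\rangle=0$, and set $w=zc$. By \eqref{eq:ann}, $wb=c$ and $wb_i=0$. Substituting $v=b_i$ and $v=b$ in \eqref{eq:polar}, we get for every $u\in\ZZ$
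\begin{equation}\label{eq:key}
(ub_i)w=\langle u,w\rangle b_i,\qquad\quad cu=\langle u,w\rangle b-(ub)w .
\end{equation}
By the first formula, $ab_1=0$ gives $\langle a,w\rangle=0$, and $a_1b_2=a_2b_1$ gives
$$\langle a_1,w\rangle b_2=\langle a_2,w\rangle b_1 .$$
As $b_1,b_2$ are independent, $\langle a_1,w\rangle=\langle a_2,w\rangle=0$. The second formula, for $u=a,a_1,a_2$, now reads $ca=ca_1=ca_2=0$. This holds at every point, and differentiating $ca=0$ gives $c_ia=0$.
\end{proof}

\begin{cor}\label{cor:cycle}
If $\phi_+$ is an immersion, then $\phi_{++}=\phi_-$ and $\phi_{+-}=\phi$. If $\phi_-$ is an immersion, then $\phi_{-+}=\phi$ and $\phi_{--}=\phi_+$.
\end{cor}

\begin{proof}
Put $V_\pm=\R\psi_\pm+\im d\psi_\pm$. By Theorem~\ref{th:triality} and \eqref{eq:leibniz}, we have $\psi_-V_+=0=V_+\psi$ and $\psi V_-=0=V_-\psi_+$. These equations characterize the Gauss maps of $\phi_+$ and $\phi_-$.
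\end{proof}

\begin{remq}
The geometric Gauss maps of \cite{Sevennec} are the two maximal totally isotropic subspaces containing $V$. They are $(\R\psi_+)^r$ and $(\R\psi_-)^\ell$. Indeed, these spaces are totally isotropic, contain $V$, and have dimension $4$ by Lemma~\ref{lem:half}. If they were the same space $M$, the proof of \eqref{eq:count}, applied to $V\subset M$, would give $1=\dim M^\ell+\dim M^r\ge2$.
\end{remq}

\section{The Darboux transformations on the quadric}\label{identification}

For a totally isotropic immersion $\phi:S\to Q$, set
$$A\phi=\overline{\phi_+},\qquad D\phi=\sigma\phi .$$
The second formula makes sense for any map to $Q$. To a triplet $T=(f,g,h)$ attach
$$\psi_T=\zorn 1fg{f\cdot g},\qquad \phi_T=\R\psi_T:S\to Q .$$

\begin{prop}\label{prop:dictionary}
If $f$ is an immersion, then $\phi_T$ is a totally isotropic immersion and $A\phi_T=\phi_{AT}$. If $DT$ is defined, then $D\phi_T=\phi_{DT}$.
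\end{prop}

\begin{proof}
The last assertion is immediate, and $\phi_T$ is an immersion when $f$ is. Let
$$a=\overline{\psi_{AT}}=\zorn{h\cdot\tg}{-h}{-\tg}1 .$$
By \eqref{eq:product}, the first column of $au$ vanishes exactly when
$$t=\tg\cdot x,\qquad y=h\times x+s\tg .$$
These equations define a space of dimension $4$ containing $(\R a)^r$. By Lemma~\ref{lem:half}, it equals $(\R a)^r$. Both $\psi_T$ and $d\psi_T$ satisfy the equations, since
$$f\cdot g=\tg\cdot f,\qquad g=h\times f+\tg,\qquad d(f\cdot g)=\tg\cdot df,\qquad dg=h\times df .$$
Hence $aV=0$. So $V$ is totally isotropic and $(\phi_T)_+=\R a$.
\end{proof}

\begin{cor}[projective form of Darboux's theorem]\label{cor:darboux}
Let $\phi:S\to Q$ be a totally isotropic immersion whose Gauss maps are immersions. Then
$$DA\phi=\tau\phi_+,\qquad (DA)^2\phi=\phi_-,\qquad (DA)^3\phi=\tau\phi,\qquad (DA)^6\phi=\phi .$$
\end{cor}

\begin{proof}
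The first equality holds by definition. As $\tau$ is an automorphism, it commutes with taking Gauss maps. Corollary~\ref{cor:cycle} then gives $(DA)^2\phi=\tau^2\phi_{++}=\phi_-$ and $(DA)^3\phi=\tau\phi_{-+}=\tau\phi$. Finally, $\tau\phi$ satisfies the same hypotheses as $\phi$, and $\tau^2=1$.
\end{proof}

\begin{remq}
Conjugation reverses products, so it exchanges the two Gauss maps. Hence $A^2\phi=\phi_{+-}=\phi$, and $A$, $D$ generate an action of the dihedral group of order $12$ on the immersions of Corollary~\ref{cor:darboux}. Its central element is $\tau$, which in the chart $s=1$ is the map $J$ of \eqref{eq:J}.
\end{remq}

\begin{thebibliography}{99}

\bibitem{Boivin} A.~Boivin, \emph{Les douze surfaces de Darboux et la trialit\'e}, m\'emoire, Universit\'e d'Angers, 2017--2018.

\bibitem{CKT} V.~Chernousov, M.-A.~Knus, J.-P.~Tignol, \emph{Conjugacy classes of trialitarian automorphisms and symmetric compositions}, arXiv:1106.5115.

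\bibitem{Chevalley} C.~Chevalley, \emph{The algebraic theory of spinors}, Columbia University Press, 1954.

\bibitem{Darboux} G.~Darboux, \emph{Le\c{c}ons sur la th\'eorie g\'en\'erale des surfaces}, vol.~IV, Gauthier-Villars, 1896.

\bibitem{Dinca} I.~I.~Dinca, \emph{The Method of Archimedes in the geometry of quadrics}, arXiv:math/0612375.

\bibitem{Izmestiev} I.~Izmestiev, \emph{Infinitesimal rigidity of convex surfaces through the second derivative of the Hilbert--Einstein functional II: Smooth case}, arXiv:1105.5067.

\bibitem{KMRT} M.-A.~Knus, A.~Merkurjev, M.~Rost, J.-P.~Tignol, \emph{The book of involutions}, AMS Colloquium Publications 44, 1998.

\bibitem{Sabitov} I.~Kh.~Sabitov, \emph{Local theory of bendings of surfaces}, in Geometry III, Encyclopaedia of Mathematical Sciences 48, Springer, 1992.

\bibitem{Sevennec} B.~S\'evennec, \emph{Les douze surfaces de Darboux et la trialit\'e}, arXiv:1709.01383.

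\end{thebibliography}

\end{document}
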